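\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath, amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{All One-Parameter Series for $1/\pi$ from Brafman's Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Wan found seven families of rational series for $1/\pi$ from Brafman's generating function for the Legendre polynomials, each depending on a free parameter. We determine all one-parameter algebraic families of this kind and give a single closed formula for them. Up to symmetry, exactly 57 of the families contain infinitely many series with rational arguments; three of these are parametrised by elliptic curves. We also obtain infinitely many series with a linear polynomial at points without complex multiplication.
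\end{abstract}

\maketitle

\section{Introduction}

The series for $1/\pi$ in Ramanujan's paper \cite{Ra}, for example
\begin{equation}\label{rama}
\sum_{n=0}^\infty \frac{(\frac12)_n^3}{n!^3}\,\frac{42n+5}{64^n}=\frac{16}{\pi},
\end{equation}
are attached to elliptic curves with complex multiplication (CM). This paper concerns their two-variable relatives
\begin{equation}\label{series}
S(p):=\sum_{n=0}^\infty \frac{(s)_n(1-s)_n}{n!^2}\,P_n(x)\,z^n\,p(n)=\frac{c}{\pi},
\end{equation}
where $P_n$ is the Legendre polynomial, $p$ is a polynomial and $z\neq0$. The range $0<s<1$ reduces by symmetry to $0<s\le\frac12$. The earlier work closest to ours is as follows.
\begin{itemize}
\item Series \eqref{series} with linear $p$ were conjectured by Sun \cite{Sun} and proved by Chan, Wan and Zudilin \cite{CWZ}. Wang and Yang \cite{WY} found many more. These series come from CM points.
\item Wan \cite{Wan} discovered that, with cubic $p$, Legendre's relation gives series \eqref{series} which depend on a parameter. He stated four families \cite[Theorems 1--4]{Wan} and described three more, each by a separate computation. One family contains a series with linear $p$ which does not come from a CM point.
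\item Guillera adapted Wan's method to individual series of Ramanujan--Orr type \cite{G1} and to Ramanujan's own series \cite{G2}.
\end{itemize}

We complete Wan's list. Theorem \ref{thmall} gives a family, with an explicit cubic, for modular equations of every degree and every $s\in\{\frac12,\frac13,\frac14,\frac16\}$. Theorem \ref{thmconv} shows that there are no other algebraic families, whatever $s$ and the degree of $p$ may be. Theorem \ref{thmrat} lists the families which, like Wan's, contain infinitely many series with $x,z\in\Q$: there are 57, and we know of no earlier appearance of 50 of them. Theorem \ref{thmlin} shows that there are infinitely many linear series without CM.

These four theorems are unconditional. One would also like to know that every single series \eqref{series} with algebraic data belongs to a family. For the four values of $s$ above we prove this in the last section, but only under Grothendieck's period conjecture for a product of two elliptic curves.

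\section{Legendre's relation}\label{secleg}

Put $\sigma=s(1-s)$, $\ell=4\sin^2\pi s$ and
\[
F(t)={}_2F_1\biggl({{s,1-s}\atop 1};t\biggr),\qquad \tau(t)=\frac{i}{\sqrt\ell}\,\frac{F(1-t)}{F(t)},\qquad \partial=t(1-t)\frac{d}{dt}.
\]
The hypergeometric equation and the generalised Legendre relation, in its Wronskian form, read
\begin{equation}\label{ode}
\partial^2F=\sigma\,t(1-t)F,\qquad 2\pi i\,\partial\tau=F^{-2}.
\end{equation}
We recall some classical facts (see \cite{BBG,Bor} for the modular cases). The function $\tau$ is the Schwarz map of a hyperbolic triangle with angles $0,0,(1-2s)\pi$, so all its branches on $\C\setminus\{0,1\}$ take values in the upper half-plane. Loops around $0$ and $1$ act on the column vector $(\tau F,F)^T$ by
\begin{equation}\label{mono}
\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad \begin{pmatrix}1&0\\-\ell&1\end{pmatrix};
\end{equation}
let $\Gamma_s$ be the group they generate. On $\C\setminus[1,\infty)$ the function $F$ has no zeros and $q=e^{2\pi i\tau}$ is holomorphic.

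We call $s$ \emph{modular} if $s=\frac12,\frac13,\frac14,\frac16$. Then $\ell=4,3,2,1$, and $q=t/\Lambda+O(t^2)$ with $\Lambda=16,27,64,432$ respectively. If $\ell>1$, then $t$ is a coordinate over $\Q$ on $X_0(\ell)$. The value $t$ corresponds to the cyclic isogeny $\C/\langle1,\tau\rangle\to\C/\langle1,\ell\tau\rangle$, and $1-t$ to its dual. If $\ell=1$, then $(1-2t)^2=1-1728/j(\tau)$. In all four cases $j(\tau)\in\Q(t)$.

Now take two variables $\alpha,\beta\in\C\setminus[1,\infty)$ and write
\[
G=F(\alpha)F(\beta),\quad \tau_1=\tau(\alpha),\quad\tau_2=\tau(\beta),\quad u=\log\frac{\alpha}{1-\alpha},\quad v=\log\frac{\beta}{1-\beta}.
\]
Thus $\partial_u$ and $\partial_v$ are the operator $\partial$ in $\alpha$ and in $\beta$. For $\alpha\beta\neq0$ the numbers $\tau_1,\tau_2$ are defined modulo $1$. Let $s$ be modular and consider the relation
\begin{equation}\label{curve}
(\tau_1-\eps_1)(\tau_2-\eps_2)=-r,\qquad \eps_1,\eps_2,r\in\Q,\quad r>0.
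\end{equation}
It says precisely that $\tau_2=g\tau_1$ for some $g\in \mathrm{GL}_2^+(\Q)$ with $g\infty\neq\infty$. Locally it defines $\beta$ as a holomorphic function of $\alpha$. This function is algebraic over $\Q(\alpha)$, because $j(\tau_1)$ and $j(\tau_2)$ satisfy a modular equation. Hence so are
\[
\mu=-\frac{dv}{du}\qquad\text{and}\qquad \dot\mu=\frac{d\mu}{du}.
\]
By \eqref{ode} and \eqref{curve},
\begin{equation}\label{mult}
\mu=rm^2,\qquad\text{where}\quad m=\frac{iF(\beta)}{(\tau_1-\eps_1)F(\alpha)}.
\end{equation}
Logarithmic differentiation along the curve gives
\[
\frac{\dot\mu}{2\mu}=-\mu\frac{G_v}{G}-\frac{G_u}{G}-\frac{1}{2\pi i(\tau_1-\eps_1)F(\alpha)^2},
\]
and therefore
\begin{equation}\label{leg}
2G_u+2\mu G_v+\frac{\dot\mu}{\mu}\,G=\frac m\pi .
\end{equation}
Differentiating a multiplier is the usual way to prove series like \eqref{rama}; see \cite{Bor,CWZ,G2}. The observation that one need not then specialise to a CM point is Wan's \cite{Wan}.

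\section{Brafman's formula}

Let $\rho=(1-2xz+z^2)^{1/2}$, $\alpha=(1-\rho-z)/2$ and $\beta=(1-\rho+z)/2$. Brafman's formula \cite{Br} states that $S(1)=G$ for small $z$. It is convenient to introduce
\[
X=\frac{z(x-1)}2=\alpha(1-\beta),\qquad Y=\frac{z(x+1)}2=\beta(1-\alpha),
\]
so that $P_n(x)z^n=\sum_i\binom ni^2X^iY^{n-i}$. The generating function of these polynomials is $((1-\lambda_+T)(1-\lambda_-T))^{-1/2}$, where $\lambda_\pm=(\sqrt X\pm\sqrt Y)^2$. So the series \eqref{series} converges geometrically exactly on the star-shaped domain
\[
\Omega=\{(X,Y): |\lambda_+|<1,\ |\lambda_-|<1\}.
\]
All our series are taken at points of $\Omega$. There we may write $\sqrt X\pm\sqrt Y=\sin(\phi\pm\psi)$ with $|\re(\phi\pm\psi)|<\pi/2$. Then $\rho=\cos(\phi+\psi)\cos(\phi-\psi)$ has positive real part, and $\alpha=\sin^2\phi$, $\beta=\sin^2\psi$ avoid $[1,\infty)$. Hence $S(1)=G$ throughout $\Omega$, and we may use $\alpha,\beta$ as coordinates on $\Omega$.

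The following lemma replaces the linear systems which are solved case by case in \cite{Wan}. Put
\begin{equation}\label{Q}
Q(n)=\rho^2n^3+z(z-x)(3n^2+2\sigma n)+z(2z-x)(n+\sigma).
\end{equation}

\begin{lem}\label{lemQ}
For every $s$ we have on $\Omega$
\begin{gather*}
S(\rho n)=G_u+G_v,\qquad S\bigl(\rho^2n^2+z(z-x)(n+\sigma)\bigr)=2G_{uv},\\
S(Q)=\sigma z(G_u-G_v).
\end{gather*}
Each $S(n^i)$ is a linear combination of $G,G_u,G_v,G_{uv}$ with coefficients in $\Q[\sigma,\alpha,\beta,1/\rho]$.
\end{lem}

\begin{proof}
Let $\vartheta=z\,\partial/\partial z$ with $x$ fixed, and let $D=\partial_u+\partial_v$. Since $DX=\rho X$ and $DY=\rho Y$, we have $D=\rho\vartheta$. This gives the first identity and, with \eqref{ode}, the last assertion.

Put $a=\alpha(1-\alpha)$ and $b=\beta(1-\beta)$, so that $a+b=z(x-z)$ and $b-a=z\rho$. Then $D^2G=\sigma(a+b)G+2G_{uv}$, while $D^2=\rho^2\vartheta^2+z(z-x)\vartheta$. This gives the second identity. Now apply $\vartheta=D/\rho$ to it. Its right side becomes
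\[
\frac{2\sigma}{\rho}(aG_v+bG_u)=\sigma z(x-z)\,\vartheta G+\sigma z(G_u-G_v),
\]
and its left side becomes $S(Q)-\sigma z(z-x)\vartheta G$. The third identity follows.
\end{proof}

For modular $s$, let $\cF(\eps_1,\eps_2,r)$ be the set of points of $\Omega$ with $\alpha\beta z\ne0$ at which \eqref{curve} holds for some determination of $\tau_1,\tau_2$. It depends on $\eps_1,\eps_2$ only modulo $1$. We call these sets \emph{families}.

\begin{thm}\label{thmall}
Let $s$ be modular. At every point of $\cF(\eps_1,\eps_2,r)$,
\begin{equation}\label{main}
\sum_{n=0}^\infty \frac{(s)_n(1-s)_n}{n!^2}P_n(x)z^n\biggl[\frac{1-\mu}{\sigma z}\,Q(n)+(1+\mu)\rho\,n+\frac{\dot\mu}{\mu}\biggr]=\frac{\sqrt{\mu/r}}{\pi},
\end{equation}
where the square root is the nonzero number $m$ in \eqref{mult}. If $x$ and $z$ are algebraic, then so are $\mu$ and $\dot\mu$.
\end{thm}

\begin{proof}
Write $2G_u+2\mu G_v=(1-\mu)(G_u-G_v)+(1+\mu)(G_u+G_v)$ in \eqref{leg} and use Lemma \ref{lemQ}. The last assertion holds because a holomorphic function algebraic over $\Q(\alpha)$ has algebraic Taylor coefficients at algebraic points.
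\end{proof}

For instance, let $s=\frac12$, $r=\frac12$ and $\beta=k^2$. With $\eps_1=\eps_2=0$, Landen's transformation gives $\alpha=(1-k)^2/(1+k)^2$ and $\mu=2/(1+k)^2$, and \eqref{main} becomes \cite[Theorem 1]{Wan}. With $\eps_1=\frac12$ and $\eps_2=0$ we get $\alpha=-(1-k)^2/(4k)$ and $\mu=1/(2k)$, which gives \cite[Theorem 2]{Wan}.

The square root $\rho$ can be removed from \eqref{main}. Let a prime denote differentiation with respect to any local parameter on the curve, and put
\[
\delta=\Bigl(\log\frac XY\Bigr)',\qquad \kappa=(\log XY)'-z\delta,\qquad \Delta=\rho^2\delta^2-\kappa^2 .
\]
Then $\delta=u'-v'$ and $\kappa=\rho(u'+v')$. Hence $\Delta=-4\rho^2u'v'$ and $\mu=(\rho\delta-\kappa)/(\rho\delta+\kappa)$. Multiplying \eqref{main} by $\rho u'$ we obtain, where $\delta\neq0$,
\begin{equation}\label{ratform}
S\biggl(\frac{\kappa}{\sigma z}\,Q(n)+\rho^2\delta\,n+\frac{\kappa\Delta'-2\kappa'\Delta}{\delta\Delta}\biggr)=\frac{\sqrt{\Delta/r}}{2\pi},
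\end{equation}
the square root being $2\rho u'm$. Everything here is expressed through $X$, $Y$ and their derivatives.

\section{The converse}

\begin{thm}\label{thmconv}
Let $0<s\le\frac12$. Suppose that $S(p)=1/\pi$ on a small disc of a complex algebraic curve in $\Omega\cap\{z\neq0\}$, where the coefficients of $p$ are algebraic functions on the curve. Then $s$ is modular, and a relation \eqref{curve} holds along the disc. If $\deg p\le 3$, then $mp$ is the polynomial in \eqref{main}. Moreover $\mu$ is not identically $1$, so $\deg p\le2$ is impossible.
\end{thm}

The proof combines standard tools. Step 2 is a special case of Schmid's theorem of the fixed part \cite{Sch}, which we prove directly. The connection between algebraic relations and commensurators in Step 3 is well known for Fuchsian groups; see \cite{CFN}.

\begin{proof}
\emph{Step 1: the two monodromy representations are conjugate.}
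Take a compact Riemann surface on which $\alpha$, $\beta$ and the coefficients of $p$ are meromorphic, and let $\mathcal C$ be the complement of a sufficiently large finite set in it. By Lemma \ref{lemQ}, the hypothesis has the form
\begin{equation}\label{bil}
\sum_{a,b\in\{0,1\}}A_{ab}\,(\partial^aF)(\alpha)\,(\partial^bF)(\beta)=\frac1\pi
\end{equation}
with $A_{ab}$ single-valued on $\mathcal C$. If $\beta$ is not constant, the monodromy group of $f_2=F(\beta)(\tau_2,1)^T$ along $\mathcal C$ has finite index in $\Gamma_s$. It contains powers of both matrices \eqref{mono}, so it is Zariski dense in $\SL_2$. If $\alpha$ were constant, \eqref{bil} would therefore be preserved by $f_2\mapsto-f_2$, which is absurd. By symmetry, neither $\alpha$ nor $\beta$ is constant.

Put $f_1=F(\alpha)(\tau_1,1)^T$, and let $H\subset\SL_2\times\SL_2$ be the Zariski closure of the joint monodromy group of $f_1,f_2$. It maps onto both factors. With $B=\sum A_{ab}(\partial^af_1)(\partial^bf_2)^T$ and $\mathbf e=(0,1)$, analytic continuation of \eqref{bil} gives
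\begin{equation}\label{orbit}
(\mathbf e h_1)\,B\,(\mathbf e h_2)^T=1/\pi\qquad\text{for all }(h_1,h_2)\in H.
\end{equation}
Thus $H$ contains neither $(-1,1)$ nor $(1,-1)$. Every nontrivial normal subgroup of $\SL_2(\C)$ contains $-1$, so both projections of $H$ are isomorphisms. Algebraic automorphisms of $\SL_2$ are inner, so $H=\{(h,ghg^{-1})\}$ for some $g$.

Up to a scalar, $g$ is the only solution of the linear equations $h_2g=gh_1$ given by the monodromy pairs. We may therefore take $g\in\mathrm{GL}_2(\Q(\ell))$; in particular $g$ is real. It is not upper triangular, for otherwise $h=\operatorname{diag}(\frac12,2)$ would multiply the left side of \eqref{orbit} by $4$.

\emph{Step 2: $\tau_2=g\tau_1$.}
Here we use only the conjugacy just proved. Put $\omega=g\tau_1$ and suppose that $\omega\not\equiv\tau_2$. Since $\omega$ and $\tau_2$ have the same real monodromy,
\[
\varphi=\log\frac{|\omega-\tau_2|^2}{|\im\omega|\,\im\tau_2}
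\]
is single-valued on $\mathcal C$. It is a sum of three subharmonic functions, of which $-\log\im\tau_2$ is not harmonic. Hence $\varphi$ is subharmonic and not constant.

Now $\varphi-\log 4$ is at most the hyperbolic distance from $\tau_2$ to whichever of $\omega,\bar\omega$ lies in the upper half-plane. At a puncture with local parameter $\xi$, the Schwarz--Pick lemma along radii therefore gives $\varphi\le2\log\log(1/|\xi|)+O(1)$. Applying the maximum principle to $\varphi+\eta\log|\xi|$ and letting $\eta\to0^+$, we see that $\varphi$ is bounded above near the puncture. So $\varphi$ extends subharmonically to the compact surface and is constant, a contradiction.

If $s$ is modular, $g$ is rational and we have obtained \eqref{curve}.

For later use, consider a point of the normalisation of the plane curve traced by $(\alpha,\beta)$, and let $e$ be the ramification index of $\alpha$ there. The Schwarzian derivative of $\tau_1$ is $(1-\nu^2)/(2\xi^2)+O(1/\xi)$, where
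\begin{equation}\label{expo}
\nu=0\ \text{ if }\alpha\in\{0,1\},\qquad \nu=(1-2s)e\ \text{ if }\alpha=\infty,\qquad \nu=e\ \text{ otherwise}.
\end{equation}
Since $\tau_2=g\tau_1$, the same rule applied to $\beta$ gives the same $\nu$.

\emph{Step 3: $s$ is modular.}
Suppose it is not. We show that $\alpha(1-\alpha)=\beta(1-\beta)$, which means $z\rho=0$ and is a contradiction.

First let $s=\frac12-\frac1h$ with an integer $h=5$ or $h\ge7$. Then $t(1-t)$ is a Hauptmodul for the triangle group $\Gamma$ of type $(2,h,\infty)$ generated by $\tau+1$ and $-1/(\ell\tau)$. This group contains the image of $\Gamma_s$ with index at most $2$, so $g$ lies in its commensurator. By Takeuchi's list \cite{Tak}, $\Gamma$ is not arithmetic. By Margulis' theorem \cite[Chapter IX]{Mar}, it therefore has finite index in its commensurator. The covolume of $\Gamma$ is less than $\pi$, and a Fuchsian group with a cusp has covolume at least $\pi/3$. So the index is at most $2$, and $g$ normalises $\Gamma$. The induced automorphism of the quotient sphere fixes the three points of orders $2,h,\infty$, so $g\in\Gamma$. This gives the required equality.

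Next let $s$ be rational, and let $h$ be the denominator of $\frac12-s$; again $h=5$ or $h\ge7$. Some Galois conjugation takes $\ell$ to $2+2\cos(2\pi/h)$, its value for $s'=\frac12-\frac1h$. By \eqref{mono}, the two monodromy representations for $s'$ along the same curve are conjugate too. Step 2 and the preceding paragraph now apply to $s'$.

Finally let $s$ be irrational. By \eqref{expo}, on the normalisation the functions $\alpha$ and $\beta$ have the same preimage of $\{0,1\}$, and the same poles with the same orders. Near any other point, the relation $\tau_2=g\tau_1$ makes each of them a holomorphic function of the other. As $(\alpha,\beta)$ is generically injective, both are unramified there. Choose $K\ge4$ divisible by all the pole orders and put $s'=\frac12-\frac1{2K}$. Then $\alpha$ and $\beta$ are finite coverings, by one and the same orbifold, of the orbifold of type $(\infty,\infty,K)$ uniformised by $\Gamma_{s'}$. The two resulting uniformisations differ by an element of the commensurator of $\Gamma_{s'}$, and the first case applies with $h=2K$.

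\emph{Step 4: uniqueness.}
Let $\deg p\le3$, and subtract from $p$ the polynomial supplied by Theorem \ref{thmall}. Expand the difference in the basis formed by $1$ and the three polynomials of Lemma \ref{lemQ}. We obtain \eqref{bil} and \eqref{orbit} with $0$ on the right. As $g$ is not upper triangular, the rows $\mathbf eh$ and $\mathbf egh$ run through all pairs with a fixed nonzero determinant. Hence $B=0$. The Wronskians of $f_1,f_2$ are nonzero, so all $A_{ab}$ vanish, and so does the difference.

If $\mu\equiv1$, then $u+v$ is constant, so $\beta$ is a M\"obius transform of $\alpha$ which interchanges $0$ and $1$. By \eqref{expo} it fixes $\infty$. Then $\beta=1-\alpha$ and $\rho=0$, which is impossible.
\end{proof}

\begin{remark}
The coefficients in Theorem \ref{thmconv} may involve arbitrary complex constants, so $1/\pi$ can be replaced by any $K\neq0$. If the curve and the coefficients are defined over $\Qb$, reduce $p$ to a cubic by Lemma \ref{lemQ}. Uniqueness then shows that $\pi K$ is algebraic. Thus such families can produce no other constant.
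\end{remark}

\section{Rational series}

Interchanging $\alpha$ and $\beta$ changes the signs of $x$ and $z$ and leaves the terms of \eqref{series} unchanged. We therefore identify $\cF(\eps_1,\eps_2,r)$ with $\cF(\eps_2,\eps_1,r)$. We say that a family has type I, II or III when $(\eps_1,\eps_2)$ is $(0,0)$, $(\frac12,0)$ or $(\frac12,\frac12)$, and we put $R=\ell r$.

\begin{thm}\label{thmrat}
A family contains infinitely many points with $x,z\in\Q$ if and only if it has type {\rm I}, {\rm II} or {\rm III} and $R$ is one of the following $57$ entries.
{\small
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|l|l|l}
s&\text{\rm type I}&\text{\rm type II}&\text{\rm type III}\\ \hline
\frac12&\mathbf2,\mathbf3,\mathbf4,7&\mathbf2,3,4,5,9&3,4,6,8\\
\frac14&\frac32,\frac53,\mathbf2,3,4,5,6,7,8,9,11,15,23&\frac32,2,3,4,5,6,8,9&2,\frac52,\frac72,\frac92,\frac{13}2,\frac{25}2\\
\frac13&\frac32,2,\mathbf3,4,5,6,8,11&\frac32,2&\frac{11}4\\
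\frac16&2,\mathbf3,4,5^\dagger,7^\dagger&\text{\rm none}&{\frac74}^\dagger
\end{array}
\]}%
The three families marked $\dagger$ lie on elliptic curves of positive rank, and the others lie on rational curves. At all but finitely many of these points, \eqref{ratform} is a series \eqref{series} with $p\in\Q[n]$ and $c^2\in\Q_{>0}$.
\end{thm}

The bold entries are the seven families of \cite{Wan}. The proof occupies the rest of this section.

\subsection{Real points and convergence}

At a point of $\Omega$ with real $x,z$, the numbers $\alpha,\beta$ are real and less than $1$. For real $t$ we have $\tau=iy(t)$ if $0<t<1$, and $\tau=\frac12+iy(t)$ if $t<0$. On each of these intervals $y$ is a decreasing function of $|t|$.

Write $\tau_1-\eps_1=a_1+iy_1$ and $\tau_2-\eps_2=a_2+iy_2$ at a real point of a family. Then \eqref{curve} reads
\[
a_1y_2+a_2y_1=0,\qquad y_1y_2-a_1a_2=r.
\]
If $(a_1,a_2)\ne(0,0)$, then $0<-a_1a_2<r$. Since $a_1,a_2$ are rationals with bounded denominators, this leaves finitely many pairs, and each determines $y_1,y_2$. So a family with infinitely many real points has type I, II or III, and all but finitely many of those points lie on the connected arc
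\begin{equation}\label{arc}
\ell\,y(\alpha)\,y(\beta)=R,
\end{equation}
where $(\alpha,\beta)$ has signs $(+,+)$, $(-,+)$ or $(-,-)$ respectively.

\begin{lem}\label{lemconv}
The arc \eqref{arc} meets $\Omega$ if and only if $R>R_0$. For types {\rm I} and {\rm II}, $R_0=1$. For type {\rm III}, $R_0=2$ if $s=\frac12$, and $R_0$ lies in $(1.80,1.95)$, $(1.66,1.78)$, $(1.47,1.56)$ if $s=\frac13,\frac14,\frac16$ respectively.
\end{lem}

\begin{proof}
Comparison of coefficients gives $F(t)<(1-t)^{-1/2}$ for $0<t<1$. For $t=-\sinh^2\phi<0$ and $k=\tanh\phi>0$, Pfaff's transformation gives
\begin{equation}\label{pfaff}
F(t)=(1-k^2)^s\,{}_2F_1(s,s;1;k^2)>(1-t)^{-s},
\end{equation}
and Euler's integral gives $F(t)<1$. Integrating $t\,d\log q/dt=1/((1-t)F^2)$, we find that for $0<t<1$
\begin{equation}\label{ybound}
2\pi y(t)<\log\frac\Lambda t<2\pi y(-t)<\log\frac{\Lambda(1+t)}{t}.
\end{equation}

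In type I, a point lies in $\Omega$ exactly when $\alpha+\beta<1$. Since $\ell y(t)y(1-t)=1$, this means $R>1$. In type II the condition is $\beta-\alpha<1$. With $t=-\alpha$, this means $t<1$ and $R>y(-t)/y(t)$. By \eqref{ybound} the last ratio exceeds $1$, and it tends to $1$ as $t\to0$.

In type III write $\alpha=-\sinh^2\phi$ and $\beta=-\sinh^2\psi$ with $\phi,\psi>0$. The condition is $\sinh(\phi+\psi)<1$. We claim that $R_0=\ell y(t_0)^2$, where $t_0=(1-\sqrt2)/2$ corresponds to $\sinh2\phi=1$. Every larger $R$ occurs with $\phi=\psi$, so it remains to exclude the others.

If $s=\frac12$, then $y(-\sinh^2\phi)=y(k^2)$ and $4y(t_0)^2=2$. By Landen's transformation, $R\le2$ means $\tanh\psi\ge(1-k)/(1+k)$. This implies $\tanh(\phi+\psi)\ge(1+k^2)/(1+2k-k^2)\ge1/\sqrt2$, so the point is outside $\Omega$.

If $s\le\frac13$, it suffices to show that $\log y$ is a convex function of $\phi$ for $\sinh\phi<1$. By \eqref{ode},
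\[
\frac{d\log y}{d\phi}=-\frac{1}{\pi}\cdot\frac1{ky}\cdot\frac{1-k^2}{F^2},\qquad \frac{d(ky)}{dk}=y-\frac1{\pi F^2}.
\]
The function $F^2/(1-k^2)$ increases by \eqref{pfaff}. So does $ky$, because \eqref{pfaff} and \eqref{ybound} give $\pi yF^2>2^{-5/3}\log27>1$. This proves convexity. The numerical bounds follow from \eqref{ybound} with $t=|t_0|$.
\end{proof}

\subsection{The underlying curves}

Fix a point of the arc \eqref{arc} with $\alpha$ transcendental. Then $\Q(X,Y)$ is the function field of the algebraic curve in the $(X,Y)$-plane which contains the arc. We shall identify this field. Note that $(\alpha,\beta)\mapsto(X,Y)$ is the quotient by the involution
\[
\iota(\alpha,\beta)=(1-\beta,1-\alpha).
\]

Put $\zeta=iy(\alpha)$. The curve $\C/\langle1,\zeta\rangle$ has no CM, so the isomorphism classes of curves isogenous to it correspond to the homothety classes of lattices in $\Q+\Q\zeta$. As in \cite{Con}, such a class is described by a vertex of the $(l+1)$-regular tree of $\mathrm{PGL}_2(\Q_l)$ for each prime $l$. A cyclic isogeny of degree $M$ is described by an oriented path of length $\ord_lM$ in each tree.

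For $a\in\Q_{>0}$ let
\[
[a]=\langle1,a\zeta\rangle,\qquad [a]^*=\langle1,\tfrac12(1+a\zeta)\rangle.
\]
In each tree, $[a]$ is the vertex numbered $\ord_la$ on a fixed line, and for odd $l$ so is $[a]^*$. For $l=2$, the class $[a]^*$ is the neighbour $b^*$ of $b=\ord_2a$ which is off the line. The lattice $\langle1,\tau_1\rangle$ is $[1]$ if $\eps_1=0$ and $[2]^*$ if $\eps_1=\frac12$. The lattice $\langle1,\ell\tau_1\rangle$ is $[\ell]$, except that it is $[2\ell]^*$ if $\eps_1=\frac12$ and $\ell$ is odd. Since $iy(\beta)=-r/\zeta$, the classes for $\tau_2$ are given by the same rule followed by $a\mapsto\ell/(aR)$.

Let $\ell>1$. Then $\alpha,\beta$ correspond to two oriented segments $I_1,I_2$, and $\iota$ replaces $(I_1,I_2)$ by the reversed segments $(\bar I_2,\bar I_1)$. In each case below we give a path in each tree such that the paths determine the segments and conversely. The paths define a cyclic isogeny of some degree $M$. An automorphism of $\C$ which preserves the isogeny class acts on each tree, so it fixes $\alpha$ and $\beta$ exactly when it fixes this isogeny up to isomorphism. Hence $\Q(\alpha,\beta)$ is the function field of $X_0(M)$ over $\Q$.

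Two things can now happen. If $(\bar I_2,\bar I_1)$ is obtained from $(I_1,I_2)$ by reversing the paths at the primes dividing an exact divisor $d$ of $M$, then $\iota$ is the Atkin--Lehner involution $W_d$. If no automorphism of the trees takes one pair to the other, then no automorphism of $\C$ takes $(\alpha,\beta)$ to $\iota(\alpha,\beta)$. In that case $\Q(X,Y)=\Q(\alpha,\beta)$, and we put $d=1$. Either way,
\[
\Q(X,Y)=\Q\bigl(X_0(M)/W_d\bigr).
\]

We need the following consequence of known results.

\begin{lem}\label{lemlist}
Let $M$ be divisible by $2$ or $3$. Then $X_0(M)/W_d$ has infinitely many rational points if and only if it has genus $0$. This happens exactly when $M\in\{2,3,4,6,8,9,10,12,16,18\}$, or
\[
d=M\in\{14,15,20,21,24,26,27,32,36,39,50\},
\]
or $(M,d)$ is one of
\begin{gather*}
(14,7),\ (15,5),\ (20,4),\ (21,3),\ (22,11),\ (24,8),\\
(28,7),\ (30,15),\ (33,11),\ (36,4),\ (46,23).
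\end{gather*}
\end{lem}

\begin{proof}
If the quotient has infinitely many rational points, then $X_0(M)$ has infinitely many points of degree at most $2$. By Bars \cite{Bars}, either $M\le50$ or $M\in\{53,61,65,79,83,89,101,131\}$, so here $M\le50$. Elliptic curves of conductor at most $50$ have rank $0$ unless the conductor is $37$ or $43$ \cite{Cre}. With Faltings' theorem, this forces genus $0$. Conversely, the cusp $\infty$ is a rational point. The quotients of genus $0$ are listed in \cite{CN}; see \cite{Ogg} for the case where $X_0(M)$ has genus at least $2$.
\end{proof}

On a curve of genus $0$ with a rational point, the rational points are dense in the real points. So for $\ell>1$ it only remains to find $(M,d)$ and apply Lemmas \ref{lemconv} and \ref{lemlist}.

The last sentence of Theorem \ref{thmrat} is immediate for all four $s$. Use a derivation of $\Q(X,Y)$ in \eqref{ratform}, and note that $m>0$ on the arc, so that $\mu>0$, $\delta\ne0$ and $\Delta>0$ away from finitely many points.

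Below, $e=\ord_2R$, and $\|a/b\|=ab$ for coprime positive integers $a,b$. At an odd prime $l\nmid\ell$ the two segments are single vertices at distance $|\ord_lR|$. We take the path between them, which $\iota$ reverses.

\subsection{The $s=1/2$ case}

In the $2$-adic tree, according as $\eps_1$ and $\eps_2$ are $0$ or $\frac12$,
\[
I_1=(0,1,2)\ \text{or}\ (1^*,1,2),\qquad I_2=(2-e,1-e,-e)\ \text{or}\ ((1-e)^*,1-e,-e).
\]
Join the two middle vertices and prolong the path by one step at each end. As the tree is trivalent, this path determines both segments and conversely. Thus $M=4\|R\|$.

Let $e\neq0$. Record for each segment whether the path towards the other middle vertex leaves through its first vertex, its last vertex, or neither. For $e<0$ the record is (last, last). For $e>0$ it is (first, first), (neither, first), (neither, neither) in types I, II, III. The involution $\iota$ swaps the two entries and exchanges `first' with `last'. So $d=1$, except in type III with $e>0$. There $\iota$ reverses the path from $1^*$ to $-e$, and $d=M$.

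Let $e=0$. In type I we have $I_2=\bar I_1$ in the $2$-adic tree, so $d=\|R\|$. In type II, $\iota$ reverses the path $(1^*,1,0)$, so $d=M$. In type III the segments share their first vertex but not their last, so $d=1$.

The cases $M=8,12,16$ give $R=2,3,4$ in each type, except that Lemma \ref{lemconv} removes $R=2$ in type III. The pair $(28,7)$ gives $R=7$ in type I. The cases $d=M=20,36$ give $R=5,9$ in type II, and $d=M=24,32$ give $R=6,8$ in type III. This is the first row of the table.

\medskip

As an example take type I and $R=7$. Then $\tau(1-\beta)=\tau_1/7$, and the modular equation of degree $7$ \cite[Chapter 19, Entry 19]{Be} reads $X^{1/8}+Y^{1/8}=1$. Put $X=k^8$, $Y=(1-k)^8$, $w=k(1-k)$, and use the derivation $\frac18w\,d/dk$. We find $\delta=1$ and
\begin{gather*}
z=(1-2k)(1-2w)(1-4w+2w^2),\qquad \kappa=2(1-2k)w(1-w)(3-2w),\\
\rho^2=16w^2(1-w)^2(2-w)(2-5w+4w^2),\qquad \Delta=28w^2(1-w)^2.
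\end{gather*}
So for $0<k<1$, $k\ne\frac12$, with $x=(X+Y)/z$, formula \eqref{ratform} gives
\begin{multline*}
\sum_{n=0}^\infty\frac{(\frac12)_n^2}{n!^2}P_n(x)z^n\biggl[\frac{4(3-2w)\,Q(n)}{(1-2w)(1-4w+2w^2)}\\
+8w(1-w)(2-w)(2-5w+4w^2)\,n+w(2-3w)\biggr]=\frac1\pi.
\end{multline*}
As $k\to\frac12$ we have $S(Q)\to0$ by Lemma \ref{lemQ}, and the identity tends to Ramanujan's series \eqref{rama}. At $k=\frac13$ it is
\begin{multline}\label{ex7}
\sum_{n=0}^\infty\frac{(\frac12)_n^2}{n!^2}P_n\Bigl(\frac{257}{255}\Bigr)\Bigl(\frac{85}{2187}\Bigr)^n
\bigl(406224896n^3-49715328n^2\\-10788804n-2489609\bigr)=\frac{5019165}{\pi}.
\end{multline}
Here $\alpha$ and $\beta$ are irrational, although the series is rational.

\subsection{The $s=1/4$ case}

Now $I_1=(0,1)$ or $(1^*,1)$, and $I_2=(1-e,-e)$ or $((-e)^*,-e)$. We take the shortest path containing both edges. Two distinct edges pointing towards each other are turned by $\iota$ into edges pointing away from each other, and conversely; in these cases $d=1$. If they point the same way along the path, $\iota$ reverses the path. Treating coincident edges as before, we obtain
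\[
\begin{array}{lll}
\text{type I:}& (M,d)=(2\|R\|,\|R\|)\ \text{if } e=0,& (2\|R\|,1)\ \text{otherwise};\\
\text{type II:}& (M,d)=(4\|R\|,4\|R\|)\ \text{if } e\ge0,& (2\|R\|,1)\ \text{otherwise};\\
\text{type III:}& (M,d)=(2\|2R\|,2\|2R\|)\ \text{if } e=-1,& (4\|2R\|,1)\ \text{otherwise}.
\end{array}
\]
By Lemma \ref{lemlist}, type I requires $\|R\|\le9$ or $\|R\|\in\{11,15,23\}$. Type II requires $\|R\|\le6$ or $\|R\|\in\{8,9\}$. Type III requires $\|2R\|\le5$ or $\|2R\|\in\{7,9,13,25\}$. With Lemma \ref{lemconv} this gives the second row.

\subsection{The $s=1/3$ case}

In the $2$-adic tree, $I_1$ is the vertex $0$ or $1^*$, and $I_2$ is the vertex $-e$ or $(-e-1)^*$. In the $3$-adic tree they are the edges $(0,1)$ and $(1-e',-e')$, where $e'=\ord_3R$. Put
\begin{equation}\label{N}
N=\begin{cases}\|R\|&\text{in type I},\\ 2\|2R\|&\text{in type II},\\ \|4R\|&\text{in type III with }e=-2,\\ 4\|4R\|&\text{in type III with }e\ne-2.\end{cases}
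\end{equation}
The argument of the previous case gives $M=3N$, with $d=N$ if $3\nmid N$ and $d=1$ otherwise. Lemma \ref{lemlist} requires $N\le6$ or $N\in\{8,11\}$, and Lemma \ref{lemconv} then gives the third row.

\medskip

For type I and $R=2$, Ramanujan's modular equation \cite[Theorem 7.1]{BBG} is $X^{1/3}+Y^{1/3}=1$. Put $X=k^3$, $Y=(1-k)^3$, $w=k(1-k)$, and use the derivation $\frac13w\,d/dk$. Then $\delta=1$, $z=(1-2k)(1-w)$, $\kappa=(1-2k)w$, $\rho^2=w^2(9-4w)$ and $\Delta=8w^2$. Hence, for $0<k<1$ and $k\neq\frac12$,
\[
\sum_{n=0}^\infty\frac{(\frac13)_n(\frac23)_n}{n!^2}P_n(x)z^n\biggl[\frac{9\,Q(n)}{2(1-w)}+w(9-4w)\,n+\frac{4w}3\biggr]=\frac{\sqrt3}\pi .
\]
The choice $k=\frac13$ gives
\[
\sum_{n=0}^\infty\frac{(\frac13)_n(\frac23)_n}{n!^2}P_n\Bigl(\frac97\Bigr)\Bigl(\frac7{27}\Bigr)^n(2628n^3-5238n^2-37n+46)=\frac{1134\sqrt3}{\pi}.
\]

\subsection{The $s=1/6$ case}

The lattices $\langle1,\tau_1\rangle$ and $\langle1,\tau_2\rangle$ are related by a cyclic isogeny whose degree is the number $N$ in \eqref{N}. By Lemma \ref{lemconv} we may assume $N\ge2$. With $U=1-2\alpha$ and $V=1-2\beta$, the point lies on the cover $C$ of $X_0(N)$ given by
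\[
U^2=1-1728/j,\qquad V^2=1-1728/j_N,
\]
where $j_N=j\circ W_N$. The involution $\iota(U,V)=(-V,-U)$ is conjugate over $\Q$ to $\iota'(U,V)=(V,U)$. So we must study $C/\iota\cong C/\iota'$.

Let $\psi(N)$ be the index of $\Gamma_0(N)$ and $\nu_3$ the number of its elliptic points of order $3$. Then $j$ has $b=(\psi(N)-\nu_3)/3\ge1$ triple zeros on $X_0(N)$. None of them is a zero of $j_N$: the kernel of an endomorphism of the curve with $j=0$ is stable under its automorphisms, and so gives an elliptic point. Nor is $j_N=1728$ there, since the CM fields differ. Thus at these $b$ points $U^2$ has odd order and $V^2$ is a unit, and at their images under $W_N$ the roles are reversed. In particular $C$ is irreducible.

Let $C'=C/\langle\iota\iota'\rangle$ and $C''=C/\langle\iota,\iota'\rangle$. These are the double covers of $X_0(N)$ and $X_0(N)/W_N$ obtained by adjoining $UV$. They have at least $2b$ and $b$ branch points, so their genera satisfy $g(C')\ge b-1$ and $2g(C'')\ge b-2$. The genus relation for a Klein four-group, together with $g(C)\ge2g(C')-1$, gives
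\[
2g(C/\iota')=g(C)-g(C')+2g(C'')\ge2b-4.
\]
By Faltings' theorem we need $b\le3$. Since $\psi(N)-\nu_3\ge N-1$, a check of $N\le10$ leaves $N\in\{2,3,4,5,7\}$.

The cover $C\to X_0(N)$ is branched only over the $2b$ points above and the elliptic points. It has a rational point with $U=V=1$ over the cusp $\infty$. For $N=2,3$ there are three branch points, so $C$ has genus $0$. For $N=4$ there are four, so $C$ has genus $1$; but $\iota'$ fixes the point $\alpha=\beta$ of the type I arc, so $C/\iota'$ has genus $0$. In these three cases the quotient is a rational curve.

For $N=5$ we use the classical parametrisation
\[
j=\frac{(h^2+10h+5)^3}{h},\qquad j-1728=\frac{(h^2+22h+125)(h^2+4h-1)^2}{h},
\]
in which $W_5$ sends $h$ to $\tilde h=125/h$. Put $T=h+\tilde h$. Up to a factor in $\Q(h)$, the function $U$ equals $A$, where $A^2=(T+22)(25h+\tilde h+250)$. Let $\tilde A=A\circ\iota'$ and define $Z$ by $A\tilde A=5(T+22)Z$. Then
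\[
Z^2=(T+130)^2-11520,\qquad (A+\tilde A)^2=(T+22)(26T+500+10Z).
\]
The functions $T,Z,A+\tilde A$ are fixed by $\iota'$. They generate the fixed field, because $A$ is quadratic over them and $h\in\Q(T,A^2)$. The conic is parametrised by $8k=T+130+Z$, and then
\[
(A+\tilde A)^2=(24/k)^2\,(k-12)(k-15)(k^2-20k+80).
\]
The substitution $\xi=-4(k-15)/(k-12)$ turns this into the elliptic curve
\[
\eta^2=\xi(\xi^2+5\xi-5).
\]

For $N=7$ we have $j=(h^2+13h+49)(h^2+5h+1)^3/h$ and $\tilde h=49/h$, and $h(j-1728)$ is a square in $\Q[h]$. In the same notation, $A^2=(T+13)(49h+\tilde h+245)$ and $A\tilde A=7(T+13)Z$, with
\[
Z^2=(T+125)^2-12096,\qquad (A+\tilde A)^2=(T+13)(50T+490+14Z).
\]
Putting $2k=T+125+Z$, we find
\[
(A+\tilde A)^2=(8/k)^2\,(k-27)(k-63)(k^2-112k+3024),
\]
and $\xi=81(k-63)/(k-27)$ leads to
\[
\eta^2=\xi(\xi^2+70\xi-567).
\]

By the Nagell--Lutz theorem, the point $(9,33)$ on the first curve and the point $(\frac{121}9,\frac{2332}{27})$ on the second have infinite order. Each curve has two real components, and $(0,0)$ lies on the bounded one. So on both curves the rational points are dense in the real points.

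By \eqref{N} and Lemma \ref{lemconv}, the values $N=2,3,4,5,7$ correspond to $R=N$ in type I and to $R=\frac74$ in type III. This is the last row, and Theorem \ref{thmrat} is proved. \qed

\section{Linear series}

By Theorem \ref{thmconv}, the polynomial in \eqref{main} cannot be linear along a whole family. It is linear exactly at the points where $\mu=1$. In Wan's second family $\mu=1/(2k)$, so this happens at $k=\frac12$, where $\rho=\frac78$ and $\dot\mu=\frac38$. This accounts for the series
\[
\sum_{n=0}^\infty\frac{(\frac12)_n^2}{n!^2}P_n\Bigl(\frac12\Bigr)\Bigl(\frac38\Bigr)^n(14n+3)=\frac{8\sqrt2}{\pi},
\]
which is singled out in \cite{Wan} as lying outside the theory of \cite{CWZ}. There are infinitely many series with this property.

\begin{thm}\label{thmlin}
Let $s$ be modular. For every sufficiently large integer $r$ there are real algebraic numbers $x,z,b$ such that
\[
\sum_{n=0}^\infty\frac{(s)_n(1-s)_n}{n!^2}P_n(x)z^n\,(2\rho n+b)=\frac1{\pi\sqrt r},
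\]
and neither $\tau_1$ nor $\tau_2$ is a quadratic irrational. Moreover $z>0$, and $z\to0$ as $r\to\infty$.
\end{thm}

\begin{proof}
On the type II arc, write $\tau_1=\frac12+iy_1$ and $\tau_2=iy_2$ with $y_1y_2=r$. By \eqref{mult},
\[
\mu=\frac{y_2F(\beta)^2}{y_1F(\alpha)^2}.
\]
For $\sqrt r\le y_1\le2\sqrt r$, both $\alpha<0$ and $\beta>0$ are $O(e^{-\pi\sqrt r})$, so this part of the arc lies in $\Omega$ when $r$ is large. At $y_1=\sqrt r$ we have $\mu>1$, since $F(\alpha)<1<F(\beta)$. At $y_1=2\sqrt r$, $\mu$ is close to $\frac14$. So $\mu=1$ at some point in between. There \eqref{main} is the stated series with $b=\dot\mu$, and
\begin{equation}\label{close}
0<\frac{y_1}{y_2}-1=\frac{F(\beta)^2}{F(\alpha)^2}-1\ll e^{-\pi\sqrt r}.
\end{equation}

Since $\tau_2=-2r/(2\tau_1-1)$, the modular equation of degree $4r$ places the arc on a reduced plane curve over $\Q$ of degree $O(r^2)$ in $\alpha,\beta$. By implicit differentiation, $\mu$ is a ratio of polynomials over $\Q$ of degree $O(r^2)$. By Theorem \ref{thmconv}, it is not identically $1$ on the component containing the arc, nor therefore on the conjugates of that component. B\'ezout's theorem shows that our point is algebraic of degree $O(r^4)$. In particular $x,z,b$ are algebraic, and $j(\tau_2)$ has degree $O(r^4)$.

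Suppose that one of $\tau_1,\tau_2$ is quadratic. Then both are, and $y_1/y_2=r/y_2^2$ is a rational number $A/B$ in lowest terms. By \eqref{close}, $A>B\gg e^{\pi\sqrt r}$. As $A\tau_2^2+rB=0$ and $\gcd(A,rB)\le r$, the discriminant $D$ of $\tau_2$ satisfies $|D|\ge4AB/r$. The degree of $j(\tau_2)$ is the class number $h(D)$, and $h(D)\gg|D|^{1/3}$ by Siegel's theorem \cite{Sie}. For large $r$ this contradicts the bound $O(r^4)$.
\end{proof}

\section{Concluding remarks}

Theorem \ref{thmconv} concerns curves. The corresponding statement for a single algebraic point is a question about quadratic relations between periods, which we have not been able to settle unconditionally. Grothendieck's period conjecture for an abelian variety over $\Qb$ asserts that the transcendence degree of its field of periods equals the dimension of its Mumford--Tate group \cite{An}. A general theorem bearing on this conjecture has recently been announced \cite[Theorem 7.3]{OA}. We have not checked it, and we keep the conjecture as a hypothesis.

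\begin{thm}\label{thmpoint}
Let $s$ be modular, and let algebraic numbers $x\ne\pm1$ and $z\neq0$ give a point of $\Omega$. Assume the period conjecture for $E_1\times E_2$, where $E_i$ is the elliptic curve over $\Qb$ with invariant $j(\tau_i)$. Then $S(p)=1/\pi$ for some $p\in\Qb[n]$ if and only if the point lies in a family $\cF(\eps_1,\eps_2,r)$.
\end{thm}

\begin{proof}
Sufficiency is Theorem \ref{thmall}. For necessity, write $F_i,F_i'$ for the values of $F,F'$ at $\alpha$ and $\beta$. By Lemma \ref{lemQ}, $S(p)$ is a bilinear form over $\Qb$ in $(F_1,F_1')$ and $(F_2,F_2')$. The period field of $E_i$ is $\Qb(\pi,F_i,F_i',\tau_i)$. If $E_i$ has CM, then $\tau_i$ is algebraic, and \eqref{leg} at a point with both arguments equal shows that $F_i'\in\Qb F_i+\Qb/(\pi F_i)$.

Suppose that $E_1$ and $E_2$ are not isogenous. The Mumford--Tate group then has dimension $1+d_1+d_2$, where $d_i$ is $1$ with CM and $3$ without. So $\pi$, the $F_i$ of the CM curves, and the $F_i,F_i',\tau_i$ of the others are algebraically independent. Hence some automorphism of the period field over $\Qb$ changes the signs of $F_1,F_1'$ and fixes $\pi,F_2,F_2'$. This contradicts $S(p)=1/\pi$.

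Therefore $\tau_2=g\tau_1$ with $g\in\mathrm{GL}_2^+(\Q)$, and we are done unless $g\infty=\infty$. If $E_1$ has CM, compose such a $g$ with a nonscalar rational matrix fixing $\tau_1$; the result moves $\infty$. If $E_1$ has no CM, then $g\infty=\infty$ is impossible. Indeed, along the algebraic curve $\tau_2=g\tau_1$ the derivative $d\tau_2/d\tau_1$ would be a rational constant, so $F(\beta)/F(\alpha)$ would be algebraic over $\Q(\alpha)$ by \eqref{ode}. Then $S(p)$ would be a quadratic form over $\Qb$ in $F_1,F_1'$. But the Mumford--Tate group has dimension $4$, so $\pi,F_1,F_1'$ are algebraically independent.
\end{proof}

In Theorem \ref{thmrat} we required $x,z\in\Q$, as in \cite[Theorems 1--4]{Wan}. The numbers $P_n(x)z^n$ are already rational when $xz,z^2\in\Q$. Only finitely many algebraic curves carry a family with infinitely many such points. Indeed, $(\alpha,\beta)\mapsto(xz,z^2)$ has degree $4$, so by Faltings' theorem such a curve has gonality at most $8$. It covers $X_0(N)$, where $N$ is the degree of the cyclic isogeny between $E_1$ and $E_2$, and the gonality of $X_0(N)$ tends to infinity with $N$ \cite{Ab}. We have not worked out this longer list.

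\subsection{Computational notes}

Apart from the published lists quoted in the proofs, the argument needs no machine computation. Once the modular equation of a family is known, \eqref{ratform} gives its cubic after two differentiations. As a numerical check, the first eight terms of \eqref{ex7} sum to about $1.59765\times10^6$, which agrees with the right side to that accuracy.

\end{document}
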